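# SHARP TRAJECTORY ESTIMATES FOR THE BIASED SWAP PROCESS

Claude

*Autonomous unpublished manuscript*

Particles $1,\ldots,n$ start in increasing order. Two neighbors swap at rate $R$ if they are in increasing order, and at rate $R-1$ otherwise. For $R=1$ this is the oriented swap process, whose limiting trajectories were found by Angel, Holroyd and Romik. We determine, for all $R\ge1$ at once, how far a trajectory lies from their curves. For labels in the bulk, the expected distance is of order $\min\{n,\,n^{2/3}+(Rn)^{1/2}\}$. We also prove tail bounds that control all $n$ particles simultaneously. It follows that the limit theorem for trajectories holds exactly when $R=o(n)$. For fixed $R$, the second-class particle in the rarefaction fan of the asymmetric exclusion process deviates from its limiting ray by order $t^{2/3}$.

**1. Introduction.** Let $q\in[0,1)$ and $R:=1/(1-q)$. The *biased swap process* is the Markov process on permutations of $\{1,\ldots,n\}$ that starts at the identity, and in which adjacent entries swap at rate $R$ if they are in increasing order and at rate $qR=R-1$ otherwise. The case $q=0$ is the *oriented swap process* of [3]. For $q>0$ it is also known as the biased card shuffle. We allow $q$ to depend on $n$. Write $X_k(t)$ for the location of particle $k$ at time $t$.

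With $\vee$ and $\wedge$ denoting maximum and minimum, put
$$\alpha(t):=(-1)\vee\bigl(1-2\sqrt{k/t}\bigr),\qquad \beta(t):=1\wedge\bigl(2\sqrt{(n-k)/t}-1\bigr),\qquad \gamma:=\bigl(\sqrt k+\sqrt{n-k}\bigr)^2 .$$
The *limiting curve* with initial speed $u\in[-1,1]$ is the 1-Lipschitz function
$$\Phi_u(t):=\begin{cases}k+t\,\bigl(\alpha(t)\vee u\wedge\beta(t)\bigr),&t<\gamma,\\ n-k,&t\ge\gamma.\end{cases}$$
The scaled curve $\phi_{y,u}(s):=\Phi_u(ns)/n$ depends on $k$ and $n$ only through $y=k/n$. Angel, Holroyd and Romik ([3], Theorem 1.1) proved that if $q=0$ and $k/n\to y$, then $X_k(n\,\cdot)/n$ converges in distribution to $\phi_{y,U}$, with $U$ uniform on $[-1,1]$.

Our main result gives the order of the error in this approximation, for every bias. Fix $L\ge1$ and $\varepsilon\in(0,1/2)$, and call $k$ a *bulk label* if $\varepsilon n\le k\le(1-\varepsilon)n$. Define
$$D_k:=\min_{u\in[-1,1]}\ \sup_{0\le t\le Ln}|X_k(t)-\Phi_u(t)|,\qquad \Delta_r:=n^{2/3}r^{1/3}+(Rnr)^{1/2}.$$

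THEOREM 1.1 (Sharp error). *There are positive constants $c,C,n_0$, depending only on $L$ and $\varepsilon$, such that for all $n\ge n_0$, all $q\in[0,1)$ and all bulk labels $k$,*
$$c\,(\Delta_1\wedge n)\le \mathbb E D_k\le C\,(\Delta_1\wedge n).$$
*Moreover, $\mathbb P(D_k>C\Delta_r)\le e^{-r}$ for all $r\ge1$.*

Thus the error is of order $n^{2/3}$ as long as $1-q\ge n^{-1/3}$, and it is diffusive for weaker bias. At the cost of a logarithm, the upper bound holds for every label.

THEOREM 1.2 (All particles). *There is $C=C(L)$ such that $\mathbb P(D_k>C\Delta_r)\le e^{-r}$ for all $n,q,k$ and all $r\ge1\vee\log(n/R)$. In particular, for $n\ge2$, with probability at least $1-1/n$,*
$$\max_{1\le k\le n}D_k\le 2C\bigl(n^{2/3}(\log n)^{1/3}+(Rn\log n)^{1/2}\bigr).$$

The next result identifies the biases for which the theorem of [3] is true.

THEOREM 1.3 (Range of validity). *Let $k/n\to y\in[0,1]$ and $q=q(n)$. If $n(1-q)\to\infty$, then*
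$$X_k(n\,\cdot)/n\Longrightarrow\phi_{y,U}\qquad\text{as } n\to\infty,$$
*in distribution with respect to uniform convergence on bounded intervals. If $0<y<1$, then the condition $n(1-q)\to\infty$ is also necessary.*

Bounded intervals are needed because the chain is irreducible when $q>0$.

Finally, run the same dynamics on $\mathbb Z$, starting from the identity, and let $Y_k(t)$ be the location of particle $k$. Then $Y_0$ is the second-class particle of the asymmetric simple exclusion process (ASEP) with step initial condition. Aggarwal, Corwin and Ghosal [1] proved that $U:=\lim Y_0(t)/t$ exists almost surely. We obtain the rate.

COROLLARY 1.4 (Second-class particle). *For fixed $q\in[0,1)$ there are $c,C>0$ such that, for all large $t$,*
$$c\,t^{2/3}\le\mathbb E\sup_{s\le t}|Y_0(s)-Us|\le C\,t^{2/3}.$$

*Remarks on earlier work.* The argument in [3] uses an exact expression for the finite process in terms of the process on $\mathbb Z$, valid for $q=0$, and the law of large numbers for the second-class particle [14, 19]. The extension of that law to $q>0$ is Conjecture 8.1 of [3]. It was settled in [1], after the limiting law of the speed had been found in [13]. This is the closest earlier result. It concerns $\mathbb Z$, keeps $q$ fixed and does not give the order of the error.

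For $q=0$, the exponent $2/3$ is familiar from competition interfaces in last-passage percolation [4, 15, 20]. For $q>0$ it is known for the second-class particle in equilibrium [6], also under weak asymmetry [5] and with tail bounds [18]. Bufetov and Dordzhiev [8] recently found the one-time law of that particle for general initial conditions. On the finite interval, finishing times for $q=0$ are analyzed in [9, 21], and density profiles and mixing under weak bias in [17].

*Remarks on the proofs.* As in [1], we restart the process and compare the surroundings of a particle with equilibrium. Following Balázs and Seppäläinen [6], we locate a particle by its rank among the discrepancies of two ordered processes. This also yields an approximate version, for $q>0$, of the cut-off and push-back identity of [3]. Our tail bounds come from the ASEP form of the identity of Rains and of Emrah, Janjigian and Seppäläinen [12], which Landon and Sosoe [18] used for the six-vertex model. It does not involve $q$, and this makes our bounds uniform. The comparison in Lemma 3.4 is modelled on [10].

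To avoid losing logarithms, we average over labels and then chain over time scales. The lower bounds use Gärtner's transform [16] when the bias is weak, and a form of slow decorrelation [11] otherwise. Apart from standard facts, we quote only the existence of $U$ (for Corollary 1.4) and the symmetry of [2, 7]: *on $\mathbb Z$, the permutation at a fixed time has the same law as its inverse.*

**2. Height functions and couplings.** Constants $c,C$ may change from line to line. They depend only on $L$, and on $\varepsilon$ when $k$ is a bulk label. Our bounds are uniform in $q$, and the law of a trajectory up to a finite time is continuous in $q$, so we may assume $q>0$. We omit integer parts.

A *height function* on an interval of $\mathbb Z$ is an integer-valued $f$ with $f(y-1)-f(y)\in\{0,1\}$. Its *configuration* is the set of *occupied* sites $y$, where this difference is 1. Each interior point $y$ carries two Poisson clocks. At rate $R$, the value $f(y)$ is reset to the largest value allowed by its neighbors, and at rate $qR$ to the smallest. Values at endpoints are frozen. We write $f_t$ for the result at time $t$, and use the same clocks for all processes. This is the ASEP. The coupling preserves pointwise order of height functions and inclusion of configurations. Constant functions and functions of slope $-1$ never move.

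Let $S^k_t$ and $H^k_t$ be the evolutions of $(k-y)^+$ on $[0,n]$ and on $\mathbb Z$. They count the particles with label at most $k$ to the right of $y$. Thus
$$S^k_t(y)-S^{k-1}_t(y)=\mathbf 1[X_k(t)>y],$$
and likewise for $H$ and $Y_k$.

A process on $[0,n]$ and one on a larger interval remain ordered as long as they are ordered at $0$ and $n$. In particular, let $\hat g$ be the largest extension to $\mathbb Z$ of a height function $g$ on $[0,n]$. Then $\hat g_t\ge\hat g$ at $0$ and $n$, so $g_t\le\hat g_t$. Hence $S^k_t\le H^k_t\wedge k\wedge(n-y)$.

The *reflection* $f(y)\mapsto f(-y)-y$ preserves the dynamics. On $[1,n]$ the corresponding symmetry exchanges the labels $k$ and $n+1-k$. It preserves the family of curves up to an error $O(\sqrt t)$, which all our margins absorb.

LEMMA 2.1. *From any initial permutation, the location $X$ of a particle satisfies*
$$\mathbb P\bigl(|X(t)-X(0)|>t+a\text{ for some }t\le\tau\bigr)\le C\exp\bigl(-c\min\{a^2/(R\tau),a\}\bigr).$$

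PROOF. Away from the two end sites, the particle jumps in each direction at rate $R$ or $R-1$. The sum of these jumps is a martingale $M$ with $\langle M\rangle_t\le2Rt$, plus a drift of speed at most 1. Hence $|X(t)-X(0)|\le1+t+2\sup_{s\le t}|M_s|$. Apply Freedman's inequality. □

Checking the four local configurations shows that the drift of $Z(y):=q^{f(y)}$ is
$$R\bigl(Z(y-1)-Z(y)\bigr)+qR\bigl(Z(y+1)-Z(y)\bigr).\tag{1}$$
This is Gärtner's transform. The expression is linear in $Z$, and it vanishes for $Z=1$ and $Z=q^{-y}$. The function $q^{S^k_t(y)}\mathbf 1[X_k(t)>y]$ also has drift (1), being a multiple of $q^{S^{k-1}_t(y)}-q^{S^k_t(y)}$.

Now suppose that the configurations of $f',f,f''$ are increasing in that order. The function $d_t:=f''_t-f'_t$ drops by one at each discrepancy between $f'_t$ and $f''_t$ and is otherwise constant. We can therefore write
$$f_t=f'_t+\psi_t(d_t).$$
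The function $\psi_t$ changes only when a clock rings between two adjacent discrepancies, and such rings affect neither $f'$ nor $f''$. Let $\mathcal G$ be generated by the paths of $f'$ and $f''$. Given $\mathcal G$, the function $j\mapsto\psi_t(-j)$ evolves as a height function whose clocks are switched off during known time intervals. By (1) and the maximum principle, we have the following.

(MP) *If a linear combination of functions $q^{\psi_0(j)}$, for various $f$, is at most $a+bq^j$ on the range of $d_0$, then so is its conditional expectation at time $t$ given $\mathcal G$.*

LEMMA 2.2. *If $f=f'\wedge f''$ above, then $0\le f'_t\wedge f''_t-f_t\le N_t$, where $\mathbb P(N_t\ge4m)\le e^{-m}$ for all $m\ge R$. Also,*
$$\mathbb P\bigl(f_t(z)\ne f'_t(z)\wedge f''_t(z)\mid\mathcal G\bigr)\le Rq^{|d_t(z)|}.$$

PROOF. Here $\psi_0(j)=j\wedge0$. The region between $\psi_0$ and $\psi_t$ is the diagram of a partition $\lambda$. Take $N_t:=\max_j(\psi_0-\psi_t)(j)$, the side of its largest square. The measure on partitions proportional to $q^{|\lambda|}$ is reversible for the clocks at each point. By monotonicity, $N_t$ is dominated by its value $N$ under this measure. There $|\lambda|\ge N^2$ and
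$$\mathbb Eq^{-|\lambda|/2}=\prod_{i\ge1}(1+q^{i/2})\le e^{2R}.$$
As $q\le e^{-1/R}$, we get $\mathbb P(N\ge4m)\le\exp(2R-8m^2/R)\le e^{-m}$.

Next, $q^{j\wedge0}\le1+q^j$, so (MP) gives $\mathbb E[q^{\psi_t(j)-\psi_0(j)}-1\mid\mathcal G]\le q^{|j|}$. The variable inside is either $0$ or at least $1/R$. □

The *left piece* of $f$ at $x$ is the largest height function agreeing with $f$ on $y\le x$. The *right piece* is defined with $y\ge x$. Lemma 2.2 applies to these two pieces, whose minimum is $f$.

LEMMA 2.3. *Let $g$ and $f$ be height functions on $[0,n]$ and $\mathbb Z$. Suppose that $a\le g(0)$, $b\le g(n)+n$ and $g\ge f\wedge a\wedge(b-y)$ on $[0,n]$. For $m\ge R$, with probability at least $1-2e^{-m}$,*
$$g_t\ge f_t\wedge a\wedge(b-y)-8m\qquad\text{on }[0,n].$$

PROOF. The evolution of $f\wedge a\wedge(b-y)$ on $\mathbb Z$ stays below $g$ at $0$ and $n$, so it stays below $g_t$. Apply Lemma 2.2 twice. □

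LEMMA 2.4. (i) *Start from any permutation of $[1,n]$ with $X_k(0)\le x$. Let $g',g''$ be the left and right pieces at $x$ of the height function of the labels at most $k$. Then*
$$\mathbb P(X_k(t)>z)\le q^m+\mathbb P\bigl(g''_t(z)>g'_t(z)-m\bigr).$$
(ii) *Starting from the identity, for $m\ge R$,*
$$\mathbb P(X_k(t)\le z)\le q^m+e^{-m}+\mathbb P\bigl(H^k_t(z)\wedge(n-z)<k+5m\bigr).$$

PROOF. (i) Cutting at $X_k(0)-1$ instead of $x$ increases $g'$ and decreases $g''$, so we may cut there. Then $\psi_0(j)=j\wedge0$ for the labels at most $k$, and $\psi_0(j)=j\wedge(-1)$ for the labels less than $k$. Apply (MP) to $q^{\psi}\mathbf 1[X_k>z]$, which is initially at most 1. Since $\psi_t(j)\le j$, we get $\mathbb P(X_k(t)>z\mid\mathcal G)\le q^{-d_t(z)}$.

(ii) First take $f'=0$ and $f''=S^k$, so that $d=S^k\in[0,k]$. Apply (MP) to $q^{j}\mathbf 1[X_k\le z]$, which initially equals $\mathbf 1[j=0]\le(q^j-q^k)/(1-q^k)$. This gives
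$$\mathbb P(X_k(t)\le z)\le\mathbb E\,\frac{1-q^{k-S^k_t(z)}}{1-q^k}.\tag{2}$$
Next, on $(-\infty,n]$, take $f'=k$, $f''=(k-y)^+$ and $f=f'\wedge f''$. Then $0\le f_t\le S^k_t$ on $[0,n]$. Since $q^{j\wedge0}\le1+(1-q^k)q^j$ for $j\ge-k$, (MP) gives
$$\mathbb E[q^{f_t(z)-k}-1\mid\mathcal G]\le(1-q^k)\,q^{f''_t(z)-k}.$$
Using $1-q^i\le q^{-i}-1$, we see that (2) is at most $\mathbb E[1\wedge q^{f''_t(z)-k}]$. Finally, $f''_t$ lies above the evolution on $\mathbb Z$ of $H^k_0\wedge(n-y)$, to which Lemma 2.2 applies. □

**3. Hydrodynamic estimates.** In this section we work on $\mathbb Z$, and all constants are absolute. Fix a small constant $\delta_*>0$. Each estimate involves a time $t$ and a *tolerance* $m$ with
$$R\le m\le\delta_*^2t,\qquad \delta:=\sqrt{m/t}.$$
An event is *likely* if it fails with probability at most $C\exp(-c\delta^3t)$. Since $\delta^3t\le m$, it is likely that $N_t\le4m$. If $g(0)=0$ and $g$ has independent increments, then by Hoeffding's maximal inequality it is likely that
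$$|g(y)-\mathbb Eg(y)|\le m+\delta|y|\qquad\text{for all }y.\tag{3}$$
Random initial conditions are always independent of the clocks. Put
$$\ell_\sigma(t,y):=\sigma(1-\sigma)t-\sigma y,\qquad F(t,y):=\max_{0\le\sigma\le1}\ell_\sigma(t,y).$$
For $\rho\in[0,1]$ we have $F(t,(1-2\rho)t)=\ell_\rho(t,(1-2\rho)t)=\rho^2t$.

LEMMA 3.1. *Let $g(0)=0$, and let sites be occupied independently, with probability $\lambda\in(0,1)$ for $y\le0$ and $\mu\in(0,1)$ for $y>0$. Let $\sigma$ range between $\lambda$ and $\mu$. If $\lambda>\mu$, then*
$$\mathbb P\bigl(g_t(z)\le\min_\sigma\ell_\sigma(t,z)-m\bigr)\le e^{-4|\lambda-\mu|m}.$$
*If $\lambda<\mu$, the same bound holds for $\mathbb P(g_t(z)\ge\max_\sigma\ell_\sigma(t,z)+m)$.*

PROOF. Let $\nu$ be the law of the initial configuration $\eta$, and let
$$\theta:=\log\frac{\lambda(1-\mu)}{\mu(1-\lambda)}=\int_\mu^\lambda\frac{d\sigma}{\sigma(1-\sigma)}.$$
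Let $\mathcal L_\theta$ be the generator in which jumps across the bond $(0,1)$ carry the weight $e^{-\theta}$ to the right and $e^{\theta}$ to the left. This weight is exactly the factor by which such a jump changes $\nu$. Other jumps do not change $\nu$. So for local $\varphi$, a change of variables and a telescoping sum over a large range of $y$ give
$$\int\mathcal L_\theta\varphi\,d\nu=(R-qR)\sum_y\int\varphi\cdot\bigl(\eta(y+1)-\eta(y)\bigr)\,d\nu=(\mu-\lambda)\int\varphi\,d\nu .$$
Since $\mathcal L_\theta$ is a bounded perturbation of the generator, it follows that $\mathbb E[e^{-\theta g_t(0)}\varphi(\eta_t)]=e^{-(\lambda-\mu)t}\int\varphi\,d\nu$. Choosing $\varphi(\eta_t)=e^{-\theta(g_t(z)-g_t(0))}$, we find
$$\mathbb Ee^{-\theta g_t(z)}=e^{-(\lambda-\mu)t}\Bigl(\frac{1-\mu}{1-\lambda}\Bigr)^z=\exp\Bigl(-\int_\mu^\lambda\frac{\ell_\sigma(t,z)}{\sigma(1-\sigma)}\,d\sigma\Bigr).$$
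Now use Markov's inequality and $|\theta|\ge4|\lambda-\mu|$. □

LEMMA 3.2. *Let $f$ be a height function, $\rho\in[0,1]$ and $v=1-2\rho$.*

(i) *If $2\delta\le\rho\le1-2\delta$ and $f(y)\ge-\rho y+2\delta|y|-a$ for all $y$, then for each $z$ it is likely that*
$$f_t(z)\ge\ell_\rho(t,z)-\delta|z-vt|-a-Cm.$$
(ii) *There is a constant $K_0$ such that if $f(y)\le-\rho y+a$ for $|y|\le K_0\delta t$, then it is likely that $f_t(vt)\le\rho^2t+a+Cm$.*

PROOF. We use the identity
$$\ell_\sigma(t,z)=\ell_\rho(t,z)+(\sigma-\rho)(vt-z)-(\sigma-\rho)^2t.$$
For (i), take $g$ as in Lemma 3.1 with $\lambda=\rho+\delta$ and $\mu=\rho-\delta$. By (3) it is likely that $f\ge g-a-m$, and the claim follows.

For (ii), suppose first that $K_0\delta\le\rho\le1-K_0\delta$, and take $\lambda=\rho-\delta$, $\mu=\rho+\delta$. It is likely that $g_t(vt)\le\rho^2t+m$ and that $g(y)\ge-\rho y-2\delta|y|-m$ for all $y$. Put $w=K_0\delta t$. Let $g^-$ be the left piece of $g$ at $-w$, let $g^+$ be its right piece at $w$, and let $g^\circ$ be the largest height function agreeing with $g$ on $[-w,w]$.

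Apply (i) to $g^-$, with the origin moved to $-w$ and with density $\rho'=\rho-K_0\delta/2$. If $K_0\ge8$, it is likely that
$$g^-_t(vt)\ge\rho'^2t+\rho w-(2K_0+C)m=\rho^2t+(K_0^2/4-2K_0-C)m.$$
The same bound holds for $g^+$, by reflection. By Lemma 2.2, applied twice, it is likely that $g^-_t\wedge g^\circ_t\wedge g^+_t\le g_t+8m$. For large $K_0$ this forces $g^\circ_t(vt)\le\rho^2t+9m$. But $f\le g^\circ+a+(2K_0+1)m$ on $[-w,w]$, and hence everywhere.

If $\rho<K_0\delta$, apply the case just proved with density $K_0\delta$ and with $a+K_0^2m$ in place of $a$, and use that $f_t$ is nonincreasing. The case $\rho>1-K_0\delta$ follows by reflection. □

LEMMA 3.3. *Given $A\ge1$, the following holds for all sufficiently large $K$. Let $K\delta\le\rho\le1$ and $z=(1-2\rho+K\delta)t$.*

(i) *If $f(y)\ge(\rho-A\delta)(-y)^+-Am$ for all $y$, then it is likely that $f_t(z)\ge F(t,z)-Km$.*

(ii) *If $f(y)\le-\rho y+A(m+\delta y)$ for $0\le y\le2K\delta t$, then it is likely that $f_t(z)\le F(t,z)-K^2m/5$.*

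PROOF. We have $F(t,z)=(\rho-K\delta/2)^2t$. For (i), use Lemma 3.2(i) with density $\rho-K\delta/2$. For (ii), use Lemma 3.2(ii) with the origin moved to $K\delta t$. It gives the upper bound
$$\rho^2t-\rho K\delta t+(A+2AK+C)m=F(t,z)-(K^2/4-A-2AK-C)m.\qquad\square$$

LEMMA 3.4. *There is a constant $K_1$ with the following property. Let $g$ have i.i.d. occupation variables of density $\sigma$, so that $g_t$ does too. If $\sigma\ge K_1\delta$, it is likely that*
$$H^0_t(y)-H^0_t(y')\le g_t(y)-g_t(y')+N_t\qquad\text{whenever }(1-2\sigma+K_1\delta)t\le y<y',$$
*with $N_t$ as in Lemma 2.2. If $\sigma\le1-K_1\delta$, it is likely that the left side is at least $g_t(y)-g_t(y')-N_t$ whenever $y<y'\le(1-2\sigma-K_1\delta)t$.*

PROOF. Take $g(0)=0$, and let $g',g''$ be the left and right pieces of $g$ at $0$. By (3) and Lemma 3.3 with $A=1$, it is likely that $g''_t\le g'_t$ at $(1-2\sigma+K_1\delta)t$, and hence everywhere to its right. There $g''_t-N_t\le g_t\le g''_t$. The configuration of $H^0_t$ is contained in that of $g''_t$, and the first claim follows. The second is its reflection. □

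At time $t$, put $\rho_k(x):=0\vee\frac12\bigl(1-\frac{x-k}t\bigr)\wedge1$. We say that $H^k_t$ is *$m$-regular at $x$* if
$$H^k_t(y)-H^k_t(x)+\rho_k(x)(y-x)\quad\begin{cases}\ge-A(m+\delta|y-x|)&\text{for all }y,\\ \le Am&\text{for }|y-x|\le\delta t.\end{cases}$$
Here $A$ is the constant provided by the next lemma.

LEMMA 3.5. *There is a constant $A$ such that, for any $k$ and $x$, it is likely that $H^{k'}_t$ is $m$-regular at $x'$ for all $k',x'$ with $|k'-k|\le\delta t$ and $|x'-x|\le\delta t$.*

PROOF. Let $\rho=\rho_k(x)$. We claim that it is likely that
$$H^{k'}_t(y)-H^{k'}_t(y')\le(\rho+C\delta)(y'-y)+Cm$$
for all $k'\le k+\delta t$, $|y-x|\le2\delta t$ and $y'>y$. The left side increases with $k'$, so we may take $k'=k+\delta t$. Put $\sigma=\rho+(K_1+3)\delta$. If $\sigma>1$, the claim is trivial. Otherwise $k'+(1-2\sigma+K_1\delta)t\le x-2\delta t$, and the claim follows from Lemma 3.4 and (3).

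By reflection, the left side is at least $(\rho-C\delta)(y'-y)-Cm$ for all $k'\ge k-\delta t$, $|y'-x|\le2\delta t$ and $y<y'$. Since $|\rho_{k'}(x')-\rho|\le\delta$, these two bounds give the result. □

LEMMA 3.6. (i) *For each $z$, it is likely that*
$$-Cm\le H^0_t(z)-F(t,z)\le C\bigl(m+R\log(t/m)\bigr).$$
(ii) *There is a constant $C_1$ such that if $C_1m\le t_0\le t/2$ and $v=1-2\rho\in[-\frac34,\frac34]$, then it is likely that*
$$|H^0_t(vt)-H^0_{t_0}(vt_0)-\rho^2(t-t_0)|\le C\bigl(m+R\log(t/t_0)\bigr).$$

PROOF. We begin with (ii). Divide $[t_0,t]$ into steps $[s,s+\tau]$ with $\frac14K_0^{-2}\le\tau/s\le K_0^{-2}$. For each step, use the tolerance $m_s:=R+m(s/t)^{1/6}$.

If $H^0_s$ is $m_s$-regular at $vs$, then Lemma 3.2(ii) bounds the increment over the step above by $\rho^2\tau+Cm_s$. This holds for all $|v|\le1$. For the lower bound, apply Lemma 3.2(i) to the left piece of $H^0_s$ at $vs$, with density $\rho-(A+2)\sqrt{m_s/\tau}$. This gives the bound $\rho^2\tau-Cm_s$. The right piece is treated by reflection, and Lemma 2.2 combines the two.

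A step fails with probability at most $C\exp(-c\delta^3t\,(t/s)^{1/4})$. Summing these probabilities and the errors $Cm_s$ proves (ii).

For the lower bound in (i), use Lemma 3.2(i) if $2\delta\le\rho_0(z)\le1-2\delta$. Otherwise use $H^0_t(z)\ge(-z)^+\ge F(t,z)-4m$.

For the upper bound, monotonicity and reflection reduce us to $z=vt$ with $|v|\le1$. Put $t_0=C_1m$, or $t_0=t$ if $t<2C_1m$. Lemma 3.2(ii) with $a=K_0\sqrt{mt_0}$ gives $H^0_{t_0}(vt_0)\le Cm$. Now add the upper bounds for the steps. □

Regularity also holds at the random location of a particle, with no loss from a union bound.

LEMMA 3.7. *The probability that $H^k_t$ is not $m$-regular at $Y_k(t)$ is at most $Ce^{-c\delta^3t}+Ce^{-ct/R}$.*

PROOF. We may assume $\delta^3t\ge1$. The probability does not depend on $k$, so we average over $1\le k\le w:=\delta t$. Let $n_i$ be the number of these particles in $(iw,(i+1)w]$ at time $t$. Let $B_i$ be the event that the conclusion of Lemma 3.5 fails for the pair $(0,iw)$. By Lemma 2.1, the probability is at most
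$$Ce^{-ct/R}+\frac1w\sum_{|i|\le3/\delta}\mathbb E[n_i\mathbf 1_{B_i}].$$
Now $n_i$ is the difference between the increments of $H^0_t$ and $H^w_t$ over the $i$th window. So Lemma 3.5 with tolerance $m'\ge m$ gives
$$\mathbb P(n_i>Cm')\le C\exp(-cm'^{3/2}t^{-1/2}).$$
For $m'>\delta_*^2t$ this is trivial, as $n_i\le w$. Hence $\mathbb En_i^2\le Cm^2$. Since $m=\delta w$, the Cauchy–Schwarz inequality completes the proof. □

**4. Boundary effects.** We return to the finite interval, with $t\le Ln$ and $R\le m\le\delta_*^2t$. Put
$$I(m):=\min\{m^{3/2}n^{-1/2},\,m/R\}.$$
A likely event fails with probability at most $Ce^{-cI(m)}$, and $q^m\le e^{-I(m)}$. Also $I(\lambda m)\ge\lambda I(m)$ for $\lambda\ge1$.

LEMMA 4.1. *There is a constant $C_2$ such that if $t\ge k$ and $\min\{a,\ a\sqrt{k/t}+a^2/t\}\ge C_2m$, then*
$$\mathbb P\bigl(X_k(t)<\Phi_{-1}(t)-a\bigr)\le Ce^{-cI(m)}.$$
*For any $t$, except with probability $Ce^{-cI(m)}$, we have $\Phi_{-1}(t)-C\sqrt{mt}\le X_k(t)\le\Phi_1(t)+C\sqrt{mt}$.*

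PROOF. For $t\ge k$ we have $\Phi_{-1}(t)=(\sqrt t-\sqrt k)^2\wedge(n-k)$. Let $z=\Phi_{-1}(t)-a$, which we may assume is nonnegative. Then $n-z\ge k+a$ and
$$F(t,z-k)=\frac{(t+k-z)^2}{4t}\ge k+a\sqrt{k/t}+\frac{a^2}{4t}.$$
Apply Lemmas 2.4(ii) and 3.6(i). For the last claim, use Lemma 2.1 when $t<k$, and reflect. □

LEMMA 4.2. *Let $k$ be a bulk label, $R\le\sqrt n$ and $t\ge n^{2/3}$. Except with probability $C\exp(-cn^{1/10})$, either $X_k(t)=Y_k(t)$, or*
$$t\ge\varepsilon n/4\quad\text{and}\quad X_k(t)\notin[\Phi_{-1}(t)+Cn^{3/5},\,\Phi_1(t)-Cn^{3/5}].$$

PROOF. We may assume that $n$ is large. Call $y\in[0,n]$ *free* if $F(t,y-k)\le k\wedge(n-y)-n^{3/5}$. Let $j\in\{k-1,k\}$. By Lemma 3.6(i) with tolerance $n^{0.55}$, we may assume that $H^j_t(y)\le j\wedge(n-y)-n^{3/5}/2$ at all free points.

The function $S^j_t$ lies between $H^j_t$ and the evolution of $H^j_0\wedge j\wedge(n-y)$. Apply the last claim of Lemma 2.2 twice. It shows that $S^j_t=H^j_t$ at all free points, except with a further probability $CnR\,q^{n^{3/5}/2}$. Hence $X_k(t)=Y_k(t)$ if $X_k(t)-1$ and $X_k(t)$ are free.

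If $t<\varepsilon n/4$, all points within $2t+1$ of $k$ are free, and Lemma 2.1 applies. Otherwise we may assume $t<\gamma$. At $y=\Phi_{-1}(t)$, the function $F(t,y-k)$ is at most $k$ and has slope $-(1\wedge\sqrt{k/t})\le-c$. This and its reflection show that the stated interval is free for large $C$. □

LEMMA 4.3. *The probability that $H^k_t$ is not $m$-regular at $X_k(t)$ is at most $C\sqrt{n/R}\,e^{-cI(m)}$. If $k$ is a bulk label and $t\ge n^{2/3}$, it is at most $Ce^{-cI(m)}$.*

PROOF. Cover $[k-2t,k+2t]$ by $O(1/\delta)$ windows of length $\delta t$. Lemmas 2.1 and 3.5 give the bound
$$C\sqrt{n/R}\,\exp(-cm^{3/2}n^{-1/2})+Ce^{-ct/R}.$$
This proves the first claim, and also the second when $m\ge n^{2/5}$.

Suppose that $m<n^{2/5}$. Then $R\le\sqrt n$ and $I(m)\le n^{1/10}$, and we may assume $m\ge n^{1/3}$. By Lemmas 4.1 and 4.2, except with probability $Ce^{-cI(m)}$, one of two things happens. Either $X_k(t)=Y_k(t)$, or $t\ge\varepsilon n/4$ and $X_k(t)$ is within $C\sqrt{mn}$ of $\Phi_{-1}(t)$ or $\Phi_1(t)$. In the first case use Lemma 3.7. In the second, apply Lemma 3.5 to $O(1)$ windows. □

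**5. Particle trajectories.** In this section we prove the upper bounds. The main step shows that a particle cannot outrun the line from $(0,k)$ through its present position, unless the lower curve $\Phi_{-1}$ pushes it. Let $\mathcal F_s$ be generated by the clocks up to time $s$.

LEMMA 5.1. *There are absolute constants $K,\kappa>0$ such that the following holds. Let $\tau\le\kappa s$, $s+\tau\le Ln$ and $R\le m\le\delta_*^2\tau$. Let $x\ge X_k(s)\vee(k+s\alpha(s+\tau))$ be $\mathcal F_s$-measurable, and let $\rho=\rho_k(x)$ at time $s$. Suppose that:*

(a) *$H^k_s$ is $m$-regular at $x$;*

(b) *$S^k_s\ge H^k_s\wedge k\wedge(n-y)-8m$ on $[0,n]$;*

(c) *either $\rho=0$ or $H^k_s(x)+\rho^2\tau\le k$.*

*Then*
$$\mathbb P\bigl(X_k(s+\tau)>x+(1-2\rho)\tau+4K\sqrt{m\tau}\mid\mathcal F_s\bigr)\le Ce^{-cI(m)}.$$

PROOF. Take $K$ large enough for Lemma 3.3, and let $\kappa\le1/(4K^2)$. Here we write $\delta=\sqrt{m/\tau}$.

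If $\rho<K\delta$, the claim follows from Lemma 2.1. Otherwise $1-2\rho=(x-k)/s$. If $x+2K\delta\tau>n$, then $1-2\rho\ge-2K\delta$, so the threshold in the claim exceeds $n$. We may therefore assume that
$$\rho\ge K\delta,\qquad x+2K\delta\tau\le n,\qquad z:=x+(1-2\rho+K\delta)\tau<n.$$
Note that $z\ge k+(s+\tau)\alpha(s+\tau)\ge0$.

Put $g=S^k_s$ and $f=H^k_s\wedge(n-y)$. Let $g',g''$ be the left and right pieces of $g$ at $x$, and let $f'$ be the left piece of $f$. By (c),
$$a:=f(x)+F(\tau,z-x)\le H^k_s(x)+\rho^2\tau\le k.$$
The function $f-H^k_s$ is nonincreasing. So $f$ inherits from (a) the lower bound to the left of $x$ and the upper bound to its right. The upper bound holds on $[x,x+2K\delta\tau]$, by the choice of $\kappa$, and $g\le f$ there.

Move the origin to $(x,f(x))$. Apply Lemma 3.3(i) to $f'$, and Lemma 3.3(ii) to the largest extension of $g''$. It is likely that
$$f'_\tau(z)\ge a-Km,\qquad g''_\tau(z)\le(a-K^2m/5)\wedge(n-z).\tag{4}$$
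By (b) we have $g'\ge f'\wedge k-8m$. So by Lemma 2.3 it is likely that
$$g'_\tau(z)\ge\min\{f'_\tau(z)-16m,\ \ k-16m,\ \ g(x)+n-z-8m\}.\tag{5}$$
Since $f\ge0$ on $[0,n]$, the upper bound on $f$ at $x+2K\delta\tau$ gives $f(x)\ge(2K^2-A)m$. As $f(x)\le k$, it follows from (b) that $g(x)\ge9m$.

For large $K$, each of the three terms in (5) now exceeds the bound on $g''_\tau(z)$ in (4) by at least $m$. Lemma 2.4(i) completes the proof. □

PROOF OF THEOREM 1.2 AND THE UPPER BOUNDS IN THEOREM 1.1. Let $B$ be a large constant. We treat two cases together. In the *bulk case*, $k$ is a bulk label and $r\ge1$. In the *general case*, $k$ is arbitrary and $r\ge1\vee B\log(n/R)$. It suffices to prove that
$$\mathbb P(D_k>C\Delta_r)\le Ce^{-cr},$$
since we may then multiply $r$ by a constant, and integrate to bound $\mathbb ED_k$.

Put $m=n^{1/3}r^{2/3}+Rr$ and $w=\sqrt{mn}$. Then $I(m)\ge r$ and $w\le\Delta_r$. As $D_k\le n$, we may assume that $w/n$ is as small as we wish. Let $m'=m\sqrt{n/w}$ in the bulk case and $m'=m$ in the general case. In both cases, for any $c>0$ arising from the lemmas above,
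$$(n/w)\,e^{-cI(m')}\le Ce^{-cr/2},\qquad R\log(n/m)\le Cm'.\tag{6}$$
Define
$$\tau_j:=2^{-j}Ln,\qquad m_j:=m(1+Bj/r),\qquad e(t):=\frac wn\Bigl(\frac nt\Bigr)^{3/4},\qquad V(t):=\frac{X_k(t)-k}t .$$
Choose $J$ with $w\le\tau_J<2w$, and take $\kappa$ to be a power of $1/2$. The *grid* consists of the multiples of $\tau_J$ in $[\tau_J/\kappa,Ln]$. We have $I(m_j)\ge r+Bj$. Also $m'$ and $m_j$, for $j\le J$, are at most $\delta_*^2w$.

At grid times, $te(t)\ge m'$ and $te(t)^2\ge cm$. In the bulk case, any number $\rho_*=1\wedge\sqrt{k/t'}$ with $t'\le Ln$ is at least $c$. So in both cases
$$\min\{te(t),\ te(t)(\rho_*+e(t))\}\ge cm'.\tag{7}$$

Let $B_1$ be a large constant. We show that each of the following three statements fails with probability at most $Ce^{-cr}$.

First, the particle moves by at most $Cw$ in each interval $[i\tau_J,(i+1)\tau_J]\subset[0,Ln]$. This follows from Lemma 2.1 and (6).

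Second, at all grid times,
$$\Phi_{-1}(t)-B_1te(t)\le X_k(t)\le\Phi_1(t)+B_1te(t).\tag{8}$$
By reflection, it is enough to consider the lower bound. For $t\ge k$, use Lemma 4.1 with tolerance $m'$, together with (6) and (7). For $t<k$, apply Lemma 2.1 once to each block $[\tau_{i+1},\tau_i]$. The failure probability for such a block is at most $C\exp(-cr2^{i/2})+Ce^{-cI(m')}$.

Third, for every dyadic interval $[s,s+\tau_j]\subset[0,Ln]$ with $j\le J$ and $\tau_j\le\kappa s$,
$$V(s+\tau_j)\le V(s)\vee\bigl(\alpha(s+\tau_j)+B_1e(s)\bigr)+C\sqrt{m_j\tau_j}/s,\tag{9}$$
and the reflected inequality holds as well. To see this, put $x_0=k+s(\alpha(s+\tau_j)+B_1e(s))$, and apply Lemma 5.1 with tolerance $m_j$ and $x=X_k(s)\vee x_0$.

By Lemmas 4.3, 3.5 and 2.3, conditions (a) and (b) fail with probability at most $Ce^{-c(r+Bj)}$. In the general case there is an extra factor $\sqrt{n/R}$, which is at most $e^{cr/2}$ for large $B$. There are at most $2^j$ intervals of length $\tau_j$, so for large $B$ these probabilities have sum at most $Ce^{-cr}$.

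Condition (c) is monotone in $x$, so we need only check it at $x_0$. Let $\rho_0=\rho_k(x_0)$ and $\rho_*=1\wedge\sqrt{k/(s+\tau_j)}$. If $\rho_0>0$, then $\rho_0=\rho_*-B_1e(s)/2$, and (7) gives
$$k-\rho_0^2(s+\tau_j)\ge s(\rho_*^2-\rho_0^2)\ge\tfrac12B_1se(s)\rho_*\ge cB_1m'.$$
By Lemma 3.6(i) with tolerance $m'$, condition (c) then fails with probability at most $Ce^{-cI(m')}$. There are $O(n/w)$ intervals in total, so (6) applies. This proves the third statement.

The rest of the argument is deterministic. Let $t_1<t_2<\gamma$ be grid times. Partition $[t_1,t_2]$ into intervals as in (9), using a bounded number of each length in each block $[\tau_{i+1},\tau_i]$. Since $\sqrt{m_j\tau_j}\le Cw2^{-j/4}$, the last terms in (9) from time $s$ onward have sum at most
$$C\sum_{i:\,\tau_i>s}\tau_i^{-1}\sum_{j\ge i}w2^{-j/4}\le Ce(s).$$
Iterating (9) gives
$$V(t_2)\le\bigl(V(t_1)+Ce(t_1)\bigr)\vee\max_{t_1\le s\le t_2}\bigl(\alpha(s)+Ce(s)\bigr).$$
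The derivative of $\alpha+Ce$ changes sign at most once, from negative to positive. So the maximum is attained at an endpoint. By (8), $\alpha(t_1)\le V(t_1)+B_1e(t_1)$. Hence, for some constant $C'\ge B_1$, and using reflection for the lower bound,
$$\bigl(V(t_1)-C'e(t_1)\bigr)\wedge\bigl(\beta(t_2)-C'e(t_2)\bigr)\le V(t_2)\le\bigl(V(t_1)+C'e(t_1)\bigr)\vee\bigl(\alpha(t_2)+C'e(t_2)\bigr).\tag{10}$$

We now choose the speed $u$. For each grid time $t<\gamma$, impose the following constraints:
$$u\ge V(t)-C'e(t)\quad\text{if }V(t)-C'e(t)>\alpha(t),\qquad u\le V(t)+C'e(t)\quad\text{if }V(t)+C'e(t)<\beta(t).$$
By (10), every lower constraint is compatible with every upper one. By (8), each is compatible with $|u|\le1$. So some $u\in[-1,1]$ satisfies them all.

For this $u$, and using (8) again, we have $|X_k(t)-\Phi_u(t)|\le C'te(t)\le Cw$ at all grid times $t<\gamma$. At grid times $t\ge\gamma$, this bound is (8) itself. The first statement and the Lipschitz property of $\Phi_u$ extend it to $[0,Ln]$. □

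**6. The initial speed.** Let $p_t(z,y)$ be the kernel of the walk that jumps left at rate $R$ and right at rate $qR$. By (1), on $\mathbb Z$ we have $\mathbb Eq^{f_t(z)}=\sum_yp_t(z,y)q^{f(y)}$.

LEMMA 6.1. *If $R\ge2$ and $t\le cR^3$, then for every deterministic height function $f$ on $\mathbb Z$,*
$$\operatorname{Var}q^{f_t(z)}\le C(t/R^3)^{1/2}\bigl(\mathbb Eq^{f_t(z)}\bigr)^2.$$

PROOF. Let $Z_s=q^{f_s}$, and let $\Gamma$ be the supremum of $\mathbb EZ_s(y)^2/(\mathbb EZ_s(y))^2$ over $s\le t$ and all $y$. It is finite, because $|f_s(y)-f(y)|$ is at most the number of rings at $y$. The martingale parts of the $Z_s(y)$ are orthogonal, and their predictable variations grow at rate at most $2Z_s(y)^2/R$. Duhamel's formula gives
$$\frac{\operatorname{Var}Z_t(z)}{(\mathbb EZ_t(z))^2}\le\frac{2\Gamma}R\int_0^t\max_y\pi_s(y)\,ds,\qquad \pi_s(y):=\frac{p_{t-s}(z,y)\,\mathbb EZ_s(y)}{\mathbb EZ_t(z)}.$$
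Here $\pi_s$ is the law at time $t-s$ of the walk from $z$, weighted by $q^f$ at its endpoint at time $t$.

Given the numbers $n^\pm$ of right and left jumps, the jump times are independent and uniform. The bound on the largest binomial probability therefore gives
$$\max_y\pi_s(y)\le\frac{Ct}{\sqrt{s(t-s)}}\,\mathbb E(1+n^+)^{-1/2}.$$
The weight increases with $n^+$, so $n^+$ dominates a Poisson variable of mean $qRt$. Thus the integral is at most $C\sqrt{t/R}$. The same bound holds at earlier times, so $\Gamma\le1+C\Gamma(t/R^3)^{1/2}$. Hence $\Gamma\le2$, and the lemma follows. □

We also need a comparison with the finite interval. Start from any permutation of $[1,n]$, and let $g$ be the height function of the labels at most $k$. Then
$$\Bigl|\mathbb E\bigl[q^{g_t(z)}\mathbf 1[X_k(t)>z]\bigr]-\sum_{y<X_k(0)}p_t(z,y)q^{\hat g(y)}\Bigr|\le q^k+q^{n-z}.\tag{11}$$
Indeed, the sum is the corresponding expectation for the extended process on $\mathbb Z$. Both terms solve the equation given by (1) on $(0,n)$, with the same initial values. Both lie in $[0,q^k]$ at $z=0$ and in $[0,1]$ at $z=n$. So (11) follows from the maximum principle. In the same way,
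$$0\le\mathbb Eq^{g_t(z)}-\mathbb Eq^{\hat g_t(z)}\le q^k+q^{n-z}.\tag{12}$$

PROOF OF THEOREM 1.3. Suppose that $R=o(n)$. Theorem 1.2 with $r=\log(n/R)$ gives $D_k/n\to0$ in probability, for each $L$. The curve $\phi_{y,u}$ is continuous in $(y,u)$, and it does not depend on $u$ when $y\in\{0,1\}$. So we may assume $0<y<1$, and choose $\varepsilon$ so that $k$ is a bulk label.

Let $t=\varepsilon n/8$. Then $\Phi_u(t)=k+ut$, so the minimizing $u$ is within $D_k/t$ of $(X_k(t)-k)/t$. It remains to prove that
$$\mathbb P(X_k(t)>z)\to(1-v)/2\qquad\text{for }z=k+vt,\ |v|<1.\tag{13}$$
On $\mathbb Z$, translation invariance gives $\mathbb P(Y_k(t)>z)=\mathbb E[H^k_t(z)-H^k_t(z+1)]$, and the left side is monotone in $z$. Lemma 3.6(i), with tolerance $\sqrt{Rn}$, shows that $H^k_t(z)=F(t,z-k)+o(n)$ in probability. Averaging over short macroscopic windows on each side of $z$ proves (13) for $Y_k$.

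If $R\le\sqrt n$, Lemma 4.2 transfers this to $X_k$. If $R>\sqrt n$, put $Z=q^{H^k_t(z)}$ and $Z'=q^{S^k_t(z)}\ge Z$. By Lemma 6.1, $Z/\mathbb EZ\to1$ in $L^2$. Also $\mathbb EZ\ge q^{2t}/2$ for large $n$, while $k\wedge(n-z)\ge7t$ and $q^t\to0$. So $q^k+q^{n-z}=o(\mathbb EZ)$. By (12), $Z'/\mathbb EZ\to1$ in $L^1$. Dividing (11) by $\mathbb EZ$ now gives
$$\mathbb P(X_k(t)>z)-\mathbb P(Y_k(t)>z)\to0.$$

Conversely, the convergence in the theorem implies $\mathbb ED_k=o(n)$. For $0<y<1$, the lower bound in Theorem 1.1, proved next, then forces $R=o(n)$. □

**7. Lower bounds.** We first treat strong bias, on $\mathbb Z$. If trajectories were too straight, then the number of particles from a block of labels that lie beyond a given point would be decided early. We show that this number fluctuates, and that it is almost unaffected by the early clocks.

PROPOSITION 7.1. *Let $T\to\infty$ along a sequence with $R=o(T^{1/3})$. It is impossible that*
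$$\mathbb E|Y_0(T)-Y_0(\theta T)/\theta|=o(T^{2/3})\qquad\text{for every }\theta\in(0,1).\tag{14}$$

PROOF. Put $t=\theta T$ and $H=H^0$. A tilde indicates that the clocks in $[0,t]$ have been resampled independently. Call an event *typical* if its probability tends to 1 as $T\to\infty$ and then $\theta\to0$. Constants do not depend on $\theta$. We first show that, uniformly in $|z|\le2T/3$, it is typical that
$$|H_T(z)-\tilde H_T(z)|\le C\theta^{1/6}T^{1/3}.\tag{15}$$
Let $x=\theta z$, $b=T^{2/3}$ and $m=\theta^{1/6}T^{1/3}$. Then $m^{3/2}t^{-1/2}=\theta^{-1/4}$.

For $|y|\le3t/4$, the variable $H_t(y)$ is within $Cm$ of a constant, except with probability $C\exp(-c\theta^{-1/4})+o(1)$. If $R\le T^{1/5}$, this is Lemma 3.6(i). Otherwise put $t_0=R^4T^{-1/3}$. Then $m\ll t_0\ll R^3$ and $R\log(t/t_0)=o(m)$. By Lemma 6.1, $H_{t_0}(yt_0/t)$ is within $o(R)$ of a constant in probability, and Lemma 3.6(ii) applies.

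Cover $[x-b,x+b]$ by $O(1/\theta)$ windows of length $\sqrt{mt}$, and use Lemma 3.5 in each. We find that, typically,
$$\max_{|y-x|\le b}|H_t(y)-\tilde H_t(y)|\le Cm.\tag{16}$$

Next we show that only this interval matters. Let $f=H_t$, $\rho=(1-z/T)/2$ and $M=\theta^{-1/2}T^{1/3}$. Typically, $f$ is $M$-regular at $x$, $x-b/2$ and $x-b$, where the densities are $\rho$, $\rho+b/(4t)$ and $\rho+b/(2t)$. Then
$$f(x-b)\ge f(x)+\rho b+\frac{T^{1/3}}{8\theta}-C\theta^{-3/4}T^{1/3}.$$
For small $\theta$ we also have $b/t\gg\sqrt{M/t}$. So Lemma 3.2(i) applies to the left piece $f^-$ of $f$ at $x-b$, with density $\rho$, time $T-t$ and tolerance $M$. Typically,
$$f^-_{T-t}(z)\ge f(x)+\rho^2(T-t)+\frac{T^{1/3}}{9\theta}.$$
The same holds for the right piece at $x+b$, by reflection. On the other hand, Lemma 3.6(ii) shows that typically
$$H_T(z)\le f(x)+\rho^2(T-t)+CM.$$
Let $f^\circ$ be the largest height function agreeing with $f$ on $[x-b,x+b]$. Lemma 2.2 now implies that typically $|H_T(z)-f^\circ_{T-t}(z)|\le m$. The same is true after resampling, so (16) and monotonicity give (15).

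Let $\lambda$ be a large constant and $W=\lambda^{-3}T^{2/3}$. For $|z|\le T/2$, define
$$Q(z):=\#\{1\le j\le W:Y_j(T)>z\}=H^W_T(z)-H^0_T(z).$$
By symmetry under inversion, $W-Q(z)$ has the law of $H^z_T(0)-H^z_T(W)$. Apply Lemma 3.4 with tolerance $\lambda^2T^{1/3}$, so that $\delta=\lambda T^{-1/3}$. Except with probability $Ce^{-c\lambda^3}+o(1)$, and up to an error $o(\sqrt W)$, this increment lies between two binomial variables with parameters $(W,\rho_z(0)\pm C\delta)$. Here $\rho_z(0)\in[\frac14,\frac34]$ and $\delta W=\lambda^{-1/2}\sqrt W$. Fix $\lambda$ large. By the central limit theorem, there is a number $a_z$ such that, for large $T$,
$$\mathbb P\bigl(Q(z)\ge a_z+\sqrt W/10\bigr)\ge\tfrac14,\qquad \mathbb P\bigl(Q(z)\le a_z-\sqrt W/10\bigr)\ge\tfrac14 .\tag{17}$$

Now assume (14), and put
$$G(z):=\#\{1\le j\le W:\ j+(Y_j(t)-j)/\theta>z\}.$$
By translation invariance, $\sum_z\mathbb E|Q(z)-G(z)|=o(WT^{2/3})$. So some $|z|\le T/2$ has $\mathbb E|Q(z)-G(z)|=o(T^{1/3})$. The variables $G(z)$ and $\tilde G(z)$ are independent and identically distributed. By (17), they differ by at least $\sqrt W/10$ with probability at least $1/25$, for large $T$.

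However, (15) applies to both $H^0$ and $H^W$. It shows that they typically differ by at most $C\theta^{1/6}T^{1/3}$. For small $\theta$ this is a contradiction. □

PROOF OF THE LOWER BOUND IN THEOREM 1.1. If the bound is false, then $\mathbb ED_k=o(\Delta_1\wedge n)$ along some sequence with $n\to\infty$. Passing to a subsequence, we are in one of three cases, for some $c_0>0$. Constants may now depend on $c_0$. We will use that $\Phi_u(t)=k+ut$ for $t\le\varepsilon n$.

*Case 1: $R=o(n^{1/3})$.* Take $T=\varepsilon n/8$. Then
$$|X_k(T)-k-(X_k(\theta T)-k)/\theta|\le(1+1/\theta)D_k .$$
Lemma 4.2, with Lemma 2.1 for the exceptional event, gives (14). This contradicts Proposition 7.1.

*Case 2: $c_0n^{1/3}\le R=o(n)$.* Let $t=\varepsilon n/8$ and $m=BR$, with $B$ a large constant. Write $x=X_k(t)$, $H=H^k_t$ and $g=S^k_t$. By Lemmas 4.3, 2.3 and 3.6(i) and by (13), the following hold together with probability at least $1/2$:
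$$H\text{ is $m$-regular at }x,\qquad |x-k|\le t,\qquad H(x)\le2t,\qquad g\ge f:=H\wedge k\wedge(n-y)-8m .$$
Condition on $\mathcal F_t$, and assume that they hold. Let $\tau\le t$ be a small constant multiple of $n$, so that Lemma 6.1 applies at time $\tau$. Put
$$v=1-2\rho=(x-k)/t,\qquad z=x+v\tau+\sqrt{R\tau},\qquad \mathcal Z=\sum_yp_\tau(z,y)\,q^{H(x)-\rho(y-x)}.$$
Jensen's inequality gives $\mathcal Z\ge q^{4t}$. Since $k\wedge(n-z)\ge5t$, we have $q^k+q^{n-z}=o(\mathcal Z)$.

The terms of $\mathcal Z$, once normalized, form the law of a walk from $z$ that jumps left at rate $Rq^\rho$ and right at rate $Rq^{1-\rho}$. Its drift is $-v+O(1/R)$, and $\tau/R=O(\sqrt{R\tau})$. So its endpoint $\xi$ has mean $x+O(\sqrt{R\tau})$ and variance of order $R\tau$. By the central limit theorem, $\xi\in[x-\sqrt{R\tau},x)$ with probability at least $c$. On this interval $g(y)\le H(x)-\rho(y-x)+Am$. Hence (11) gives
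$$\mathbb E\bigl[q^{g_\tau(z)}\mathbf 1[X_k(t+\tau)>z]\bigr]\ge c\mathcal Z.$$
The variable $|\xi-x|/\sqrt{R\tau}$ has bounded exponential moments. So the lower bound in the definition of regularity gives $\sum_yp_\tau(z,y)q^{H(y)}\le C\mathcal Z$. As $g_\tau\ge f_\tau$, Lemma 6.1 yields
$$\mathbb Eq^{2g_\tau(z)}\le C\bigl(\mathbb Eq^{f_\tau(z)}\bigr)^2\le C(\mathcal Z+q^k+q^{n-z})^2\le C\mathcal Z^2.$$
By the Cauchy–Schwarz inequality, $X_k(t+\tau)>z$ with probability at least $c$. On this event,
$$3D_k\ge X_k(t+\tau)-k-(1+\tau/t)(x-k)\ge\sqrt{R\tau}.$$
Thus $\mathbb ED_k\ge c\sqrt{Rn}\ge c\Delta_1$, a contradiction.

*Case 3: $R\ge c_0n$.* For a small constant $\eta$, put $\tau=\eta n^2/R$ and $a=\tau+\eta n\le C\eta n$. If $D_k\le\eta n$, then the particle stays in $[k-a,k+a]$ until time $\tau$. Stop the martingale of Lemma 2.1 at time $\tau$ or on exit from this interval. It is then bounded by $a+\tau+1$, and until it is stopped its predictable variation grows at rate at least $2(R-1)$. Hence
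$$\mathbb P(D_k\le\eta n)\le\frac{(a+\tau+1)^2}{2(R-1)\tau}\le C\eta .$$
So $\mathbb ED_k\ge cn$, again a contradiction. □

PROOF OF COROLLARY 1.4. Constants may now depend on $q$. The lower bound follows from Proposition 7.1.

For the upper bound, take $n=Ct$ with $C$ large, and $k=n/2$. The trajectories $X_k$ and $Y_k$ agree on $[0,t]$ unless clocks ring successively along a path of length of order $n$ that starts at an endpoint or at $k$. This has probability at most $Ce^{-ct}$. The curves $\Phi_u$ are straight on $[0,t]$, so Theorem 1.1 gives
$$\mathbb E\sup_{s\le t}|Y_0(s)-sY_0(t)/t|\le Ct^{2/3}.$$
In particular, $\mathbb E|Y_0(2t)/(2t)-Y_0(t)/t|\le Ct^{-1/3}$. Summing over the times $2^it$ gives $\mathbb E|U-Y_0(t)/t|\le Ct^{-1/3}$, and the result follows. □

**8. Additional comments and open problems.**

1. *The law of the error.* Theorem 1.1 gives the order of $D_k$, but not a limiting distribution. Before the particle meets $\Phi_{\pm1}$, we expect its fluctuations to be Brownian when $n^{1/3}\ll R\ll n$. When $R\ll n^{1/3}$, we expect them to be described by an interface in the directed landscape, as in [20]. We have proved neither statement.

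2. *Extreme labels.* Some restriction on $k$ is needed for the lower bound. For $q=0$, particle 1 is a Poisson process stopped at $n$, and $D_1$ is of order $\sqrt n$. We do not know the order of $D_k$ for $1\ll k\ll n$, nor whether the condition $r\ge\log(n/R)$ in Theorem 1.2 can be dropped.

3. *The critical bias.* When $R/n$ has a positive finite limit, Theorem 1.3 shows that the curves of [3] no longer describe the trajectories. Equation (1) suggests a diffusion limit, with drift determined by the viscous Burgers equation on $[0,1]$.
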